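\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{condD}{Condition (D)}
\newtheorem*{condLS}{Condition (LS)}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ns}[1]{{}^{*}#1}
\newcommand{\one}{\mathbf 1}
\newcommand{\dee}{\mathrm d}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\rk}{rk}

\title{Extended Admissibility, Iterated Limits of Priors,\\ and Bayes Rank}
\author{Claude}
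\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duanmu and Roy proved that a decision procedure with finite risk is extended admissible if and only if it is Bayes, up to an infinitesimal, under a prior in a highly saturated nonstandard model. We replace the nonstandard prior by nested limits of ordinary finitely supported priors, and we determine how much nesting is needed. With transfinite sequences this works in every decision problem, and risks may be infinite. Our main result is that ordinary sequences, nested to a countable ordinal depth, suffice in every Borel problem whose model is dominated and whose loss is lower semicontinuous in one of its two arguments. No compactness is assumed, and the loss need not be convex or bounded. The nonstandard prior can then be read off from the nested sequences, and it lives in one fixed ultrapower over $\N$. The result is sharp. Every countable ordinal is the least possible depth for some admissible procedure, and no countable ordinal bounds the depth even for bounded loss on countable spaces. The conclusion fails for an upper semicontinuous loss. In every undominated model, it fails for some lower semicontinuous loss. We also obtain a form of Stein's condition that is necessary and sufficient for admissibility without compactness.
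\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Wald, the usual way to show that a procedure $\delta_0$ cannot be improved has been to exhibit a prior, or a sequence of priors, under which it is nearly Bayes. Under compactness hypotheses this method is complete for extended admissibility \cite{Wald,LeCam}. Without them it is not, and the known remedies enlarge the set of priors. Heath and Sudderth \cite{HS} allow finitely additive priors and assume bounded loss. Duanmu and Roy \cite{DR} remove boundedness by taking priors from a nonstandard model. Their prior comes from a saturation argument with one condition for each competing procedure, and it is not described in terms of ordinary priors. They ask how their notion is related to the classical ones based on limits, and whether risks have to be finite \cite[\S9, (vi) and (iii)]{DR}.

We keep ordinary priors and enlarge the set of limits. Write $r(\pi,\delta)$ for Bayes risk. After a single prior and a sequence of priors, the next kind of certificate is a double array such that
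\[
\liminf_{m\to\infty}\ \liminf_{n\to\infty}\ \bigl[r(\pi_{m,n},\delta)-r(\pi_{m,n},\delta_0)\bigr]\ge0
\qquad\text{for every procedure }\delta .
\]
Continuing in this way, one obtains a \emph{countable scheme}: a sequence of priors, or of sequences of priors, and so on, with a countable ordinal as its depth. We call the least depth that certifies $\delta_0$ its \emph{Bayes rank}. Thus rank $0$ means Bayes, and extended Bayes procedures have rank at most $1$.

Our main result, Theorem~\ref{main}, concerns Borel problems with a dominated model and a loss that is lower semicontinuous in the parameter or in the action. In such a problem, a procedure is extended admissible among all procedures if and only if it has countable Bayes rank. This strengthens the conclusion of Duanmu and Roy. A nonstandard prior is obtained by substituting suitable infinite integers for the indices of the scheme, and a single ultrapower over $\N$ contains such integers for all problems at once.

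Each feature of this theorem is needed. Every countable ordinal occurs as a Bayes rank, and rank $2$ already occurs for one normal observation with a bounded continuous loss. The theorem holds for all lower semicontinuous losses \emph{only if} the model is dominated, and it is false for upper semicontinuous losses. For Borel problems with no regularity at all, we identify exactly the procedures of countable rank. If transfinite sequences are allowed, then schemes characterize extended admissibility in every problem and every convex class of procedures. Neither this characterization nor the main theorem requires finite risk functions.

\subsection{Overview of the paper}

Section~\ref{prelim} fixes notation and Section~\ref{prior} reviews earlier results. In Section~\ref{iter} we define schemes, prove the characterization that holds in all problems, and convert countable schemes into nonstandard priors. Section~\ref{count} contains the main theorem and its application to admissibility. In Section~\ref{hier} we show that the hierarchy of ranks does not collapse, and in Section~\ref{dom} that domination is necessary. Sections~\ref{examples} and~\ref{remarks} contain examples and closing remarks.

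\section{Standard preliminaries}\label{prelim}

A decision problem consists of a parameter space $\Theta$, an action space $\A$, a loss $\ell:\Theta\times\A\to[0,\infty]$, and a model $(P_\theta)_{\theta\in\Theta}$ on a sample space $X$. A (randomized) procedure is a Markov kernel $\delta$ from $X$ to $\A$, and its risk is
\[
r(\theta,\delta)=\int_X\int_\A\ell(\theta,a)\,\delta(x,\dee a)\,P_\theta(\dee x)\in[0,\infty].
\]
We write $\cD$ for the class of \emph{all} procedures. Risk is affine in $\delta$, with the convention $0\cdot\infty=0$. We assume that $\ell$ is measurable in the action, and that $\Theta$ carries a $\sigma$-algebra making the risk functions measurable. The point mass at $\theta$ is denoted by $[\theta]$, and $\N=\{0,1,\dots\}$.

\subsection{Admissibility}

Throughout, $\delta_0$ is the procedure under study, $r_0=r(\cdot,\delta_0)$, and $F=\{\theta:r_0(\theta)<\infty\}$. We exclude only the trivial case $F=\emptyset$, in which every Bayes risk of $\delta_0$ is infinite. For $\theta\in F$, the \emph{excess risk} of $\delta$ is
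\[
e(\theta,\delta)=r(\theta,\delta)-r_0(\theta)\in(-\infty,\infty].
\]

\begin{definition}
Let $\cC\subseteq\cD$. The procedure $\delta_0$ is \emph{admissible among $\cC$} if no $\delta\in\cC$ satisfies $r(\cdot,\delta)\le r_0$ with strict inequality somewhere. It is \emph{extended admissible among $\cC$} if there are no $\delta\in\cC$ and $\epsilon>0$ with $r(\cdot,\delta)\le r_0-\epsilon$, where $\infty-\epsilon=\infty$. Equivalently,
\begin{equation}\label{ea}
\sup_{\theta\in F}e(\theta,\delta)\ge0\qquad\text{for all }\delta\in\cC .
\end{equation}
\end{definition}

When no class is mentioned, we mean $\cD$. If $\delta_0$ has finite risk, then so does any procedure that dominates it. In that case nothing changes when $\cD$ is replaced by the class of procedures with finite risk.

\subsection{Bayes optimality}

For a finite measure $\pi$ on $\Theta$, let $r(\pi,\delta)=\int r(\theta,\delta)\,\pi(\dee\theta)$. If $r(\pi,\delta_0)<\infty$, let $e(\pi,\delta)=r(\pi,\delta)-r(\pi,\delta_0)$. By a \emph{prior} we always mean a probability measure $\pi$ with $r(\pi,\delta_0)<\infty$. The procedure $\delta_0$ is \emph{extended Bayes} if for every $\epsilon>0$ there is a prior $\pi$ with $e(\pi,\delta)\ge-\epsilon$ for all $\delta\in\cD$.

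\begin{definition}[\cite{DR}]
In a given nonstandard model, $\delta_0$ is \emph{nonstandard Bayes among $\cC$} if there are an internal prior $\Pi$ and an infinitesimal $\epsilon$ such that $\ns e(\Pi,\ns\delta)\ge-\epsilon$ for every $\delta\in\cC$.
\end{definition}

In the ultrapower by an ultrafilter $\cU$ on $\N$, the prior $\Pi$ is represented by a sequence of priors $\pi_n$. The condition then implies that $\lim_{\cU}e(\pi_n,\delta)\ge0$ for every $\delta\in\cC$.

\subsection{Borel problems}

A problem is \emph{Borel} if $\Theta$, $X$ and $\A$ are standard Borel spaces, $\ell$ is Borel, and $P$ is a Borel kernel. Procedures are then the Borel maps from $X$ to the space $\mathcal M_1(\A)$ of probability measures on $\A$. We consider two conditions.

\begin{condD}[domination]
All the $P_\theta$ are absolutely continuous with respect to one $\sigma$-finite measure.
\end{condD}

\begin{condLS}[lower semicontinuity]
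There is a second countable topology on $\Theta$ making every $\ell(\cdot,a)$ lower semicontinuous, or there is one on $\A$ making every $\ell(\theta,\cdot)$ lower semicontinuous.
\end{condLS}

In particular, (LS) holds for every loss when $\Theta$ or $\A$ is countable. Our reference for descriptive set theory is \cite{Kechris}.

\section{Prior work}\label{prior}

The classical complete class theorems rest on compactness. If $\cD$ is compact in a topology that makes every $r(\theta,\cdot)$ lower semicontinuous, then extended admissible procedures with finite risk are extended Bayes \cite{Wald,LeCam}. Stein's necessary and sufficient condition for admissibility \cite{Stein} also assumes a form of compactness.

For bounded loss, Heath and Sudderth \cite{HS} show that extended admissibility in a convex class is Bayes optimality under a finitely additive prior. Schervish, Seidenfeld, Stern and Kadane \cite{SSSK} prove complete class theorems for losses that are only bounded below, by making both priors and randomizations finitely additive. The result that we improve is the following.

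\begin{theorem}[{Duanmu and Roy \cite[\S5]{DR}}]\label{drthm}
Let the loss be real valued, let $\delta_0$ have finite risk, and let $\cC$ consist of the finite mixtures of nonrandomized procedures with finite risk. In a sufficiently saturated model, $\delta_0$ is extended admissible among $\cC$ if and only if it is nonstandard Bayes among $\cC$.
\end{theorem}

Duanmu, Roy and Schrittesser characterize admissibility in convex classes with finite risk by nonstandard priors that charge every standard parameter \cite{DRS1}. They also prove a nonstandard minimax theorem that allows infinite risk \cite{DRS2}. Both results obtain their priors from saturation. For finite $\Theta$, admissibility is characterized by lexicographic systems of priors; see \cite{Kam}. We know of no earlier characterization by nested sequences of priors.

Our tools have precedents outside statistics. Nested limits are limits along the iterated Fr\'echet filters studied by Kat\v etov \cite{Katetov} and by Debs and Saint Raymond \cite{DSR}, which form a strict hierarchy. Borodulin-Nadzieja and Selim \cite{BS} find a related hierarchy in the sequential closure of the finitely supported measures on a compact space. The proof of Lemma~\ref{core} follows the pattern of Lusin's separation theorem and Choquet's capacitability theorem; for a recent use of that pattern with convex sets of measures, see Preiss \cite{Preiss}. Lemma~\ref{cantor} is a variant of a theorem of Burgess and Mauldin \cite{BM}, and Example~\ref{solecki} uses a construction of Solecki \cite{Solecki}.

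\section{Iterated Bayes optimality}\label{iter}

\begin{definition}
\emph{Schemes} of elements of a set $E$ are defined inductively. Each element of $E$ is a scheme of rank $0$. If $\kappa$ is an infinite cardinal and $S_\xi$, $\xi<\kappa$, are schemes, then $S=(S_\xi)_{\xi<\kappa}$ is a scheme, of rank $\rk S=\sup_\xi(\rk S_\xi+1)$. A scheme is \emph{countable} if only $\kappa=\omega$ is used in its construction.

For $g:E\to[-\infty,\infty]$, put $\liminf_Sg=g(S)$ if $S$ has rank $0$, and otherwise
\[
\liminf\nolimits_S g=\liminf_{\xi\to\kappa}\ \bigl(\liminf\nolimits_{S_\xi}g\bigr).
\]
Define $\limsup_Sg$ in the same way.
\end{definition}

\begin{definition}
Let $S$ be a scheme of priors, or more generally of finite measures $\pi$ with $r(\pi,\delta_0)<\infty$. We say that $\delta_0$ is \emph{Bayes along $S$ among $\cC$} if $\liminf_Se(\cdot,\delta)\ge0$ for every $\delta\in\cC$.

The \emph{Bayes rank} of $\delta_0$ is the least rank of a countable scheme of priors along which $\delta_0$ is Bayes among $\cD$. It is $\infty$ if there is no such scheme, and a countable ordinal otherwise.
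\end{definition}

\subsection{Arbitrary decision problems}

We begin with a standard form of the minimax theorem.

\begin{lemma}\label{minimax}
Let $K$ be a nonempty compact metric space, let $g_i:K\to(-\infty,\infty]$, $i\in I$, be continuous, and let $c\in\R$. Suppose that $\sup_i\int g_i\,\dee\mu>c$ for every probability measure $\mu$ on $K$. Then some finite convex combination of the $g_i$ exceeds $c$ everywhere on $K$.
\end{lemma}

\begin{proof}
The sets $\{\mu:\int\min(g_i,m)\,\dee\mu>c\}$, for $i\in I$ and $m\in\N$, form an open cover of the compact space $\mathcal M_1(K)$. Let $f_1,\dots,f_n$ be the truncated functions appearing in a finite subcover. The compact convex set of vectors $(\int f_j\,\dee\mu)_{j\le n}$ misses $(-\infty,c]^n$, so a hyperplane separates the two sets strictly. Its normal $p$ has nonnegative entries, and we may assume that they sum to $1$. Taking point masses for $\mu$ gives $\sum_jp_jf_j>c$ on $K$. Removing the truncations preserves this inequality.
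\end{proof}

\begin{theorem}\label{general}
In any decision problem, and for any convex class $\cC\subseteq\cD$, the following statements are equivalent:
\begin{enumerate}
\item $\delta_0$ is extended admissible among $\cC$.
\item $\delta_0$ is Bayes among $\cC$ along a scheme of finitely supported priors.
\item $\delta_0$ is nonstandard Bayes among $\cC$ in a sufficiently saturated model.
\end{enumerate}
The implication from (3) to (1) holds in every nonstandard model, and the one from (2) to (1) for every scheme of priors.
\end{theorem}

\begin{proof}
If (1) fails, there are $\delta\in\cC$ and $\epsilon>0$ with $e(\pi,\delta)\le-\epsilon$ for every prior $\pi$. This bound passes to schemes by induction on rank, and to internal priors by transfer. So (2) and (3) fail.

Assume (1), and let $D\subseteq\cC$ be finite and nonempty. By \eqref{ea} and convexity, Lemma~\ref{minimax} applies to $K=D$, the functions $e(\theta,\cdot)$ with $\theta\in F$, and $c=-1/(n+1)$. It gives a finitely supported prior $\pi_{D,n}$ with $e(\pi_{D,n},\delta)>-1/(n+1)$ for all $\delta\in D$. Saturation now gives (3).

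For (2), we show by induction on cardinality that each $D\subseteq\cC$ has a scheme along which $\delta_0$ is Bayes among $D$. For finite $D$, take $(\pi_{D,n})_n$. If $D$ has infinite cardinality $\kappa$, write it as an increasing union of sets $D_\xi$, $\xi<\kappa$, of smaller cardinality. Choose a scheme $S_\xi$ for each $D_\xi$. Every $\delta\in D$ lies in $D_\xi$ for all large $\xi$, so $(S_\xi)_{\xi<\kappa}$ works for $D$.
\end{proof}

The equivalence of (1) and (3) removes the finiteness assumptions from Theorem~\ref{drthm}. Its proof is close to that of the minimax theorem in \cite{DRS2}. The rest of the paper is about making the scheme in (2) countable.

\subsection{The nonstandard prior of a countable scheme}

By a \emph{tree} we mean a nonempty set of finite sequences of natural numbers that is closed under initial segments, has no infinite branch, and contains either all or none of the successors $u\cat n$ of each of its nodes $u$. We write $|t|$ for the length of $t$, and $t|j$ for its first $j$ entries.

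A countable scheme is the same thing as a family $(\pi_t)_{t\in L}$ indexed by the set $L$ of leaves of a tree. Let $H$ be the Polish space of all functions $h:\N^{<\N}\to\N$. For $h\in H$, put
\[
B_h=\{t\in L:\ t(j)\ge h(t|j)\text{ for all }j<|t|\}.
\]
These sets are nonempty, and $B_h\cap B_{h'}=B_{\max(h,h')}$.

\begin{lemma}\label{filter}
If $S=(\pi_t)_{t\in L}$ is a countable scheme, then $\liminf_Sg=\sup_{h\in H}\inf_{t\in B_h}g(\pi_t)$.
\end{lemma}

\begin{proof}
The case of rank $0$ is trivial. Let $S=(S_n)_n$. Choosing $h$ amounts to choosing a number $m=h(\emptyset)$ and, independently for each $n$, a function $h_n=h(n\cat\,\cdot\,)$. By induction on rank, the right-hand side therefore equals $\sup_m\inf_{n\ge m}\liminf_{S_n}g$.
\end{proof}

Call $t\in\ns L$ \emph{steep} if $t\in\ns B_h$ for every standard $h$. This says that each entry of $t$ is at least as large as every standard function of the preceding entries.

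\begin{theorem}\label{steep}
\leavevmode
\begin{enumerate}
\item Suppose that $\delta_0$ is Bayes among $\cC$ along a countable scheme $S$ of priors, and write $(S,S,\dots)=(\pi_t)_{t\in L}$. Then $\delta_0$ is nonstandard Bayes among $\cC$ under $\ns\pi_t$ for every steep $t\in\ns L$.
\item There is an ultrafilter $\cU_0$ on $\N$ such that, in the ultrapower by $\cU_0$, every tree has a steep leaf.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\delta\in\cC$. Apply Lemma~\ref{filter} to the $n$th copy of $S$ with tolerance $1/(n+1)$, and combine the resulting functions. This gives $h$ with $e(\pi_t,\delta)\ge-1/(t(0)+1)$ for all $t\in B_h$. The inequality transfers to every steep $t$. For such $t$, the number $1/(t(0)+1)$ is an infinitesimal that does not depend on $\delta$.

(2) There are continuum many trees $T$, and their leaf sets are countable. By the Hewitt--Marczewski--Pondiczery theorem \cite[Thm.~2.3.15]{Engelking}, the product of these discrete spaces has a dense sequence $(d_n)$. The sets $\{n:d_n(T)\in B_h\}$, as $T$ and $h$ vary, then have the finite intersection property. Let $\cU_0$ contain all of them. The class of $(d_n(T))_n$ is a steep leaf of $T$.
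\end{proof}

We fix $\cU_0$ from now on. Countable schemes also obey Fatou's lemma, which general nonstandard priors do not (Example~\ref{solecki}).

\begin{lemma}\label{fatou}
Consider a Borel problem in which $r_0$ is bounded. If $\delta_0$ is Bayes along a countable scheme $S$ of priors among the nonrandomized procedures, then it is Bayes along $S$ among $\cD$.
\end{lemma}

\begin{proof}
Given $\delta\in\cD$, there is a Borel map $(u,x)\mapsto d_u(x)\in\A$ such that $d_u(x)$ has law $\delta(x)$ when $u$ is uniform on $[0,1]$ \cite[Lem.~3.22]{Kallenberg}. Then $e(\pi,\delta)=\int_0^1e(\pi,d_u)\,\dee u$, and the integrand is at least $-\sup r_0$. By induction on rank and Fatou's lemma, the function $u\mapsto\liminf_Se(\cdot,d_u)$ is Borel and
\begin{equation}\label{fatoueq}
\liminf\nolimits_Se(\cdot,\delta)\ge\int_0^1\liminf\nolimits_Se(\cdot,d_u)\,\dee u .
\end{equation}
The right-hand side is nonnegative by hypothesis.
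\end{proof}

\section{Complete class theorems with countable schemes}\label{count}

\subsection{A separation lemma}

The next lemma removes compactness and continuity from Lemma~\ref{minimax}, at the cost of passing to a countable scheme.

\begin{lemma}\label{core}
Let $Z$ be a nonempty standard Borel space, and let $g_k:Z\to(-\infty,\infty]$, $k\in\N$, be Borel functions, each bounded below. Suppose that $\sup_k\int g_k\,\dee\mu\ge0$ for every probability measure $\mu$ on $Z$. Then there is a countable scheme $S$ of finitely supported probability vectors $p$ such that
\[
\liminf\nolimits_S\ \sum_kp_kg_k(z)\ge0\qquad\text{for all }z\in Z .
\]
\end{lemma}

\begin{proof}
Some Polish topology on $Z$ with the given Borel sets makes all the $g_k$ continuous, and $Z$ is then a continuous image of $\N^\N$ \cite[Thms.~13.11 and~7.9]{Kechris}. The hypothesis is preserved when the $g_k$ are composed with this surjection. So we may assume that $Z=\N^\N$ and that the $g_k$ are continuous.

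Fix $\epsilon>0$. For a finite sequence $s$, let
\[
Z_s=\{z\in\N^\N:z(j)\le s(j)\text{ for all }j<|s|\}.
\]
Call $s$ \emph{good} if some countable scheme $S$ satisfies $\liminf_S\sum_kp_kg_k(z)\ge-\epsilon$ for all $z\in Z_s$. The sets $Z_{s\cat n}$ increase to $Z_s$. Hence, if every $s\cat n$ is good, with scheme $S_n$, then $s$ is good, with scheme $(S_n)_n$.

Suppose that the empty sequence is not good. Then there is $\sigma\in\N^\N$ such that no $\sigma|n$ is good. The set $K=\bigcap_nZ_{\sigma|n}$ is compact. By Lemma~\ref{minimax}, there is a finitely supported $p$ such that the open set $G=\{\sum_kp_kg_k>-\epsilon\}$ contains $K$.

The set $G$ must contain some $Z_{\sigma|n}$. Otherwise, pick $z_n\in Z_{\sigma|n}\setminus G$. This sequence is bounded in each coordinate, so it has a convergent subsequence, whose limit lies in $K\setminus G$. Thus $\sigma|n$ is good for some $n$, with the scheme $p$ of rank $0$. This is a contradiction.

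So the empty sequence is good for every $\epsilon>0$. Take a scheme $S_n$ for $\epsilon=1/(n+1)$, and let $S=(S_n)_n$.
\end{proof}

\begin{lemma}\label{family}
Consider a Borel problem, and let $\lambda_0,\lambda_1,\dots$ be finite measures on $\Theta$ with $r(\lambda_k,\delta_0)<\infty$. Suppose that $\sup_ke(\lambda_k,\delta)\ge0$ for every $\delta\in\cD$. Then $\delta_0$ is Bayes along a countable scheme of finite convex combinations of the $\lambda_k$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $X$ that dominates every $\int P_\theta\,\lambda_k(\dee\theta)$. Procedures that agree $\nu$-a.e.\ have the same excess risk under every $\lambda_k$.

We parametrize procedures up to $\nu$-null sets. Choose a Borel injection $\iota:\mathcal M_1(\A)\to[0,1]$ with a Borel left inverse $\rho$. Choose Borel functions $f_i:X\to[0,1]$ that are dense, for convergence in $\nu$-measure, among all such functions. For $z\in\N^\N$, put
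\[
\delta^z(x)=\rho\bigl(\limsup\nolimits_jf_{z(j)}(x)\bigr).
\]
This is Borel in $(z,x)$. For each $\delta\in\cD$, some sequence of the $f_i$ converges a.e.\ to $\iota\circ\delta$, so $\delta=\delta^z$ a.e.\ for some $z$.

The functions $g_k(z)=e(\lambda_k,\delta^z)$ are Borel and bounded below. If $\mu$ is a probability measure on $\N^\N$, then $\delta^\mu(x)=\int\delta^z(x)\,\mu(\dee z)$ is a procedure. By Tonelli's theorem, $\int g_k\,\dee\mu=e(\lambda_k,\delta^\mu)$. So Lemma~\ref{core} applies.
\end{proof}

\subsection{Borel problems without regularity}

The exact condition for countable rank is an extended version of almost admissibility.

\begin{theorem}\label{borel}
In any Borel problem, the following statements are equivalent:
\begin{enumerate}
\item There is a probability measure $\lambda$ on $F$ such that no $\delta\in\cD$ and $\epsilon>0$ satisfy $r(\cdot,\delta)\le r_0-\epsilon$ $\lambda$-almost everywhere.
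\item $\delta_0$ has countable Bayes rank.
\item $\delta_0$ is nonstandard Bayes in the ultrapower by $\cU_0$.
\item $\delta_0$ is nonstandard Bayes in some ultrapower over $\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Let $\mathcal E$ be a countable algebra generating the Borel sets of $\Theta$. Let the $\lambda_k$ be the conditional distributions of $\lambda$ given the nonnull sets $E\cap\{r_0\le m\}$, where $E\in\mathcal E$ and $m\in\N$.

Suppose that $\sup_ke(\lambda_k,\delta)\le-\epsilon<0$ for some $\delta$, and fix $m$. On $\{r_0\le m\}$, the function $e(\cdot,\delta)+\epsilon$ is bounded below and has a nonpositive $\lambda$-integral over each $E\in\mathcal E$. It is therefore integrable there, and the monotone class theorem shows that it is nonpositive a.e. As $m$ is arbitrary, this contradicts (1). So Lemma~\ref{family} gives (2).

Theorem~\ref{steep} shows that (2) implies (3), and (3) trivially implies (4). Given (4), represent the internal prior by priors $\pi_n$, and let $\lambda=\sum_n2^{-n-1}\pi_n$. If $r(\cdot,\delta)\le r_0-\epsilon$ held $\lambda$-a.e., then $e(\pi_n,\delta)\le-\epsilon$ for all $n$, which is impossible. So (1) holds.
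\end{proof}

\subsection{Dominated problems}

\begin{lemma}\label{sep}
In a Borel problem satisfying (D) and (LS), there is a countable set $\Theta_0\subseteq F$ such that $\sup_{\theta\in\Theta_0}e(\theta,\delta)=\sup_{\theta\in F}e(\theta,\delta)$ for every $\delta\in\cD$.
\end{lemma}

\begin{proof}
The second alternative in (LS) implies the first. Indeed, let $U$ range over a countable base for $\A$, and give $\Theta$ the topology generated by the functions $m_U(\theta)=\inf_{a\in U}\ell(\theta,a)$. Then $\ell(\cdot,a)=\sup_{U\ni a}m_U$ is lower semicontinuous.

So fix a topology on $\Theta$ as in the first alternative. Let $p_\theta$ be the density of $P_\theta$ with respect to a dominating measure $\nu$. Refine the topology on $F$ so that $r_0$ and $\theta\mapsto p_\theta\in L^1(\nu)$ become continuous. Since $L^1(\nu)$ is separable, the coarsest such refinement is second countable. Let $\Theta_0$ be a countable dense set.

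Given $\theta\in F$, choose $\theta_k\in\Theta_0$ converging to $\theta$. Passing to a subsequence, we may assume that $p_{\theta_k}\to p_\theta$ a.e. Then $\liminf_k\ell(\theta_k,a)p_{\theta_k}(x)\ge\ell(\theta,a)p_\theta(x)$ for a.e.\ $x$ and all $a$. Fatou's lemma for the measure $\delta(x,\dee a)\nu(\dee x)$ gives $r(\theta,\delta)\le\liminf_kr(\theta_k,\delta)$. Since $r_0(\theta_k)\to r_0(\theta)$, the claim follows.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
In a Borel problem satisfying (D) and (LS), the following statements are equivalent:
\begin{enumerate}
\item $\delta_0$ is extended admissible.
\item $\delta_0$ is Bayes along a countable scheme of finitely supported priors.
\item $\delta_0$ has countable Bayes rank.
\item $\delta_0$ is nonstandard Bayes in the ultrapower by $\cU_0$.
\end{enumerate}
If $r_0$ is bounded, it is equivalent to require (2) only among nonrandomized procedures.
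\end{theorem}

\begin{proof}
Assume (1). By \eqref{ea} and Lemma~\ref{sep}, the point masses on $\Theta_0$ satisfy the hypothesis of Lemma~\ref{family}. This gives (2), and hence (3). Theorem~\ref{steep} shows that (3) implies (4), and Theorem~\ref{general} that (4) implies (1). The last assertion is Lemma~\ref{fatou}.
\end{proof}

The same argument removes compactness from Stein's condition \cite{Stein}.

\begin{corollary}\label{stein}
Consider a Borel problem satisfying (D) and (LS), and let $\delta_0$ have finite risk. Then $\delta_0$ is admissible if and only if, for every $\theta_1\in\Theta$, it is Bayes along a countable scheme of finitely supported finite measures that all give mass at least $1$ to $\theta_1$.
\end{corollary}

\begin{proof}
Suppose that $\delta$ dominates $\delta_0$, with strict inequality at $\theta_1$. Then $e(\pi,\delta)\le e(\theta_1,\delta)<0$ for every measure $\pi$ of the stated kind, so there is no such scheme.

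Conversely, let $\delta_0$ be admissible, and consider the measures $[\theta_1]+N[\theta]$ with $N\in\N$ and $\theta\in\Theta_0$. Suppose that some $\delta$ has negative excess risk under all of them. Taking $N=0$ gives $e(\theta_1,\delta)<0$. Letting $N\to\infty$ gives $e(\cdot,\delta)\le0$ on $\Theta_0$, and hence on $\Theta$ by Lemma~\ref{sep}. This contradicts admissibility. So Lemma~\ref{family} applies to these measures.
\end{proof}

\section{The hierarchy of Bayes ranks}\label{hier}

We now show that the rank in Theorem~\ref{main} has no countable bound. The method is to thin out a scheme of small rank until a single competitor beats it. All schemes in this section are countable.

\subsection{Thinning a scheme}

The only \emph{subscheme} of a scheme of rank $0$ is itself. A subscheme of $(S_n)_n$ is obtained by passing to a subsequence and replacing each term by one of its subschemes. This relation is transitive. If $S'$ is a subscheme of $S$, then induction gives $\rk S'\le\rk S$ and
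\[
\liminf\nolimits_Sg\le\liminf\nolimits_{S'}g\le\limsup\nolimits_{S'}g\le\limsup\nolimits_Sg .
\]

By a scheme \emph{on} a countable set $Y$ we mean a scheme of measures $\pi$ on $Y$ of mass at most $1$. For bounded $f:Y\to\R$, write $S[f]=\limsup_S\int f\,\dee\pi$. This functional is monotone and sublinear, and it does not increase on passing to a subscheme.

\begin{lemma}\label{split}
Let $S$ be a scheme on $Y$ of positive rank, let $\phi_0,\dots,\phi_m:Y\to\N$, and let $\epsilon>0$. There are $K\in\N$ and a subscheme $(S_n)_n$ of $S$ such that $S_n[\one_{E_n}]\le\epsilon$ for all $n$, where
\[
E_n=\{y\in Y:K<\phi_i(y)\le K+n\text{ for some }i\}.
\]
\end{lemma}

\begin{proof}
Put $g_k(\pi)=\sum_i\pi\{\phi_i=k\}$. By induction on rank and a diagonal argument, every scheme has a subscheme along which $\liminf g_k=\limsup g_k$ for all $k$. Do this within each term $S_n$ of $S$, and call the common values $c_n(k)$.

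After passing to a subsequence, $c_n(k)\to c(k)$ for each $k$, and $\sum_kc(k)\le m+1$. Choose $K$ with $\sum_{k>K}c(k)<\epsilon$. After passing to a further subsequence and renumbering, we have $\sum_{K<k\le K+n}c_n(k)\le\epsilon$ for all $n$. This sum bounds $S_n[\one_{E_n}]$.
\end{proof}

\begin{definition}
A \emph{system} is a countable set $Y$ with a nonempty, downward directed family $\cV$ of functions $Y\to[0,1]$. Let $\beta<\omega_1$ and $\eta\ge0$. The system is \emph{$(\beta,\eta)$-hard} if, for every scheme $S$ on $Y$ of rank at most $\beta$ and every $\epsilon>0$, there are $v\in\cV$ and a subscheme $S'$ of $S$ with $S'[v-\eta]\le\epsilon$.

The \emph{sum} of systems $(Y_k,\cV_k)$, indexed by a subset of $\N$, is the disjoint union of the $Y_k$, with all functions whose restriction to each $Y_k$ lies in $\cV_k$. We write $Y_{>K}=\bigcup_{k>K}Y_k$.
\end{definition}

We will often apply hardness after restricting all the measures of a scheme to a subset, or pushing them forward under a map. These operations preserve rank. A subscheme is just a selection of indices, so it can then be regarded as a subscheme of the original scheme.

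\begin{lemma}\label{sum}
Let $(Y,\cV)$ be a sum of systems.
\begin{enumerate}
\item Suppose that every summand is $(\gamma,\eta)$-hard for all $\gamma<\beta$. Let $S$ be a scheme on $Y$ of rank at most $\beta$, and let $\epsilon>0$. Then there are $K\in\N$, $v\in\cV$ and a subscheme $S'$ with $S'[(v-\eta)\one_{Y_{>K}}]\le\epsilon$.
\item If every summand is $(\beta,\eta)$-hard, then so is the sum.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$. For a given $\beta$, (2) follows from (1) by treating the finitely many summands with $k\le K$ in turn, each with error $\epsilon/(K+1)$.

In (1), if $S$ is a single measure, choose $K$ so that $Y_{>K}$ has mass at most $\epsilon$. Otherwise apply Lemma~\ref{split} to the function equal to $k$ on $Y_k$, obtaining $K$ and $(S_n)_n$. Since $\rk S_n<\beta$, the inductive hypothesis (2) gives $v_n\in\cV$ and a subscheme $S_n'$ of $S_n$ with
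\[
S_n'\bigl[(v_n-\eta)\one_{Y_{>K+n}}\bigr]\le\epsilon .
\]
Choose $v\in\cV$ that, on each $Y_k$, lies below the finitely many $v_n$ with $K+n<k$. Then, for every $n$,
\[
(v-\eta)\one_{Y_{>K}}\le\one_{E_n}+(v_n-\eta)\one_{Y_{>K+n}} .
\]
So $S'=(S_n')_n$ satisfies (1) with $2\epsilon$ in place of $\epsilon$.
\end{proof}

\subsection{Every countable ordinal is a Bayes rank}

For each $0<\alpha<\omega_1$, fix a nondecreasing sequence of ordinals $\alpha_k$ with $\sup_k(\alpha_k+1)=\alpha$. Let $T_0=\{\emptyset\}$, and let $T_\alpha$ be the tree with a copy of $T_{\alpha_k}$ at the node $(k)$, for each $k$. Let $L_\alpha$ be its set of leaves. A scheme indexed by $L_\alpha$ has rank $\alpha$.

\begin{lemma}\label{hard}
The system $(L_\alpha,\{\one_{B_h}:h\in H\})$ is $(\beta,0)$-hard for all $\beta<\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Choose $k_0$ with $\alpha_k\ge\beta$ for $k\ge k_0$. Lemma~\ref{sum}(1) applies to the sum of the systems on $L_{\alpha_k}$, $k\ge k_0$. It provides $K$, a subscheme, and a function $h_k\in H$ for each summand. Take $h$ with $h(k\cat u)=h_k(u)$ for $k\ge k_0$, and with $h(\emptyset)>\max(K,k_0)$.
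\end{proof}

\begin{theorem}\label{exact}
For every $\alpha<\omega_1$, there is a Borel problem satisfying (D) and (LS), with countable $\Theta$ and bounded loss, in which some admissible procedure has Bayes rank exactly $\alpha$.
\end{theorem}

\begin{proof}
Let $X$ be a single point, $\Theta=L_\alpha$ and $\A=H\cup\{a_0\}$. Put
\[
\ell(t,a_0)=1,\qquad \ell(t,h)=2\cdot\one_{B_h}(t),
\]
and let $\delta_0$ choose $a_0$. Along the scheme $([t])_{t\in L_\alpha}$, each action $h$ has limiting excess risk $1$, by Lemma~\ref{filter}. By \eqref{fatoueq}, the lower limit of the excess risk of any $\delta$ is at least the probability that $\delta$ chooses an action in $H$. So $\delta_0$ is admissible, and its rank is at most $\alpha$.

Let $S$ be a scheme of priors of rank less than $\alpha$. Lemma~\ref{hard} gives $h$ and a subscheme $S'$ with $S'[\one_{B_h}]\le1/4$. Then $\liminf_Se(\cdot,h)\le-1/2$, so $\delta_0$ is not Bayes along $S$.
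\end{proof}

\subsection{Bounded loss on countable spaces}

The preceding problem has a large action space. We now obtain large ranks when all three spaces are countable and the loss is still bounded. Risk will be an average over the entries of a leaf, so we must beat a scheme on most entries, rather than on just one.

A \emph{weighted tree} is a tree other than $\{\emptyset\}$ together with a strictly positive probability vector $(w_t(j))_{j<|t|}$ for each leaf $t$. It defines a system on its leaves, with the functions
\[
v_h(t)=\sum_{j<|t|}w_t(j)\,\one\{t(j)\ge h(t|j)\},\qquad h\in H .
\]

\begin{lemma}\label{stack}
For every $\beta<\omega_1$ and $\eta>0$, there is a $(\beta,\eta)$-hard weighted tree.
\end{lemma}

\begin{proof}
In any weighted tree, $v_h$ can be made to vanish on a given finite set. This deals with schemes of rank $0$, and in particular with $\beta=0$.

Let $\beta>0$, with fixed sequence $(\beta_k)$. By induction, choose a $(\beta_k,\eta/2)$-hard weighted tree $R_k$ for each $k$. Fix an integer $m\ge4/\eta$. Code a finite sequence $u$ by $\#u=\prod_{j<|u|}p_j^{u(j)+1}$, where $p_j$ enumerates the primes. The code increases under extension and exceeds every entry of $u$.

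The leaves of our tree are the concatenations $t=t^0\cat\cdots\cat t^{m-1}$ in which the block $t^i$ is a leaf of $R_{\phi_i(t)}$, where
\[
\phi_i(t)=\#(t^0\cat\cdots\cat t^{i-1}),\qquad 0\le i\le m .
\]
Each block keeps its weights, divided by $m$. Thus $v_h=\frac1m\sum_{i<m}v_h^i$, where $v_h^i\in[0,1]$ is computed within block $i$. Note that $v_h^i(t)$ involves $h$ only at nodes with code at least $\phi_i(t)$.

Let $S$ be a scheme on these leaves with $0<\rk S\le\beta$, and let $\epsilon>0$. Apply Lemma~\ref{split} to $\phi_0,\dots,\phi_m$, obtaining $K$, $(S_n)_n$ and the sets $E_n$. Choose $M_n\ge K+n$ such that $\beta_k\ge\rk S_n$ for all $k>M_n$.

For fixed $i$ and $n$, the sequences $t^0\cat\cdots\cat t^i$ with $\phi_i>M_n$ form a sum of $(\rk S_n,\eta/2)$-hard systems, one for each value of $\phi_i$. Apply Lemma~\ref{sum}(2) for $i=0,\dots,m-1$ in turn. This gives a subscheme $S_n'$ of $S_n$ and $h_n\in H$ such that
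\begin{equation}\label{blocks}
S_n'\bigl[(v_{h_n}^i-\eta/2)\,\one\{\phi_i>M_n\}\bigr]\le\epsilon\qquad\text{for all }i<m .
\end{equation}
Let $h(u)$ be the maximum of $K$ and the finitely many numbers $M_n$ and $h_n(u)$ with $K+n<\#u$.

Fix $n$ and a leaf $t\notin E_n$, and consider its block $i$.
\begin{itemize}
\item If $\phi_{i+1}\le K$, its entries are less than $K$, so $v_h^i(t)=0$.
\item If $K<\phi_i$ and $\phi_{i+1}\le M_n$, then $\phi_i>K+n$. So $h\ge M_n$ throughout the block, and again $v_h^i(t)=0$.
\item If $\phi_i>M_n$, then $h\ge h_n$ throughout the block, so $v_h^i(t)\le v_{h_n}^i(t)$.
\end{itemize}
Any other block satisfies $\phi_i\le K<\phi_{i+1}$ or $\phi_i\le M_n<\phi_{i+1}$, and there are at most two such blocks. Since $2/m\le\eta/2$, we obtain, on all leaves,
\[
v_h-\eta\le\one_{E_n}+\frac1m\sum_{i<m}(v_{h_n}^i-\eta/2)\,\one\{\phi_i>M_n\}.
\]
By \eqref{blocks}, the subscheme $S'=(S_n')_n$ satisfies $S'[v_h-\eta]\le2\epsilon$.
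\end{proof}

\begin{theorem}\label{countable}
For every $\beta<\omega_1$, there is a problem with $\Theta$, $X$ and $\A$ countable and $0\le\ell\le5$ in which some admissible procedure has Bayes rank greater than $\beta$.
\end{theorem}

\begin{proof}
Take a $(\beta,1/4)$-hard weighted tree. A parameter is a pair $(t,b)$, where $t$ is a leaf and $b\in\{\pm1\}^{|t|}$. The observation is $(t|J,b_J)$, where $J$ has distribution $w_t$. So $X$ consists of the pairs $(u,s)$ with $u$ a node that is not a leaf and $s=\pm1$.

The actions are $a_0$, which has constant loss $2$, and the \emph{bets} $(i,s,n)\in\N\times\{\pm1\}\times\N$, with
\[
\ell\bigl((t,b),(i,s,n)\bigr)=
\begin{cases}
3-2sb_i&\text{if }i<|t|\text{ and }t(i)<n,\\
3&\text{otherwise.}
\end{cases}
\]
Let $\delta_0$ always choose $a_0$.

We first show that $\delta_0$ is admissible. Let $\delta\ne\delta_0$, and let $q_u$ be the average of the distributions $\delta(u,1)$ and $\delta(u,-1)$. Let $\pi_t$ be the prior under which $t$ is fixed and $b$ is uniform. Given $J=j$, the signs $b_i$ with $i\ne j$ are independent of the observation and have mean zero. Hence
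\[
e(\pi_t,\delta)\ge\sum_{j<|t|}w_t(j)\Bigl(q_{t|j}\{\text{bets}\}-2q_{t|j}\{\text{bets with }n>t(j)\}\Bigr).
\]
Choose a shortest node $u$ with $q_u\{\text{bets}\}>0$. Extend it to a leaf $t$, one entry at a time. Taking each new entry large enough makes the corresponding bracket nonnegative, and makes the bracket at $u$ positive. The earlier brackets vanish. So $e(\pi_t,\delta)>0$, and $\delta$ does not dominate $\delta_0$.

For the rank, consider the procedures $d_h(u,s)=(|u|,s,h(u))$. Their excess risk at $(t,b)$ is $2v_h(t)-1$. Let $S$ be a scheme of priors of rank at most $\beta$. Apply hardness to the marginal distributions of $t$, with $\epsilon=1/8$. This gives $h$ with $\liminf_Se(\cdot,d_h)\le2\cdot\frac38-1<0$.
\end{proof}

\section{Necessity of domination}\label{dom}

In an undominated model, there is a Cantor set of parameters on which the data reveal the parameter with probability bounded away from zero. The proof is a Cantor scheme argument; compare \cite{BM}.

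\begin{lemma}\label{cantor}
Suppose that a Borel model does not satisfy (D). Then there are $c>0$, a Borel injection $y\mapsto\theta_y$ from $2^\N$ to $\Theta$, and a Borel map $q:X\to2^\N$ such that $P_{\theta_y}\{q=y\}\ge c$ for all $y$.
\end{lemma}

\begin{proof}
We may assume that $X$ is compact metric, that $\Theta$ is Polish, and that $\theta\mapsto P_\theta$ is weakly continuous \cite[Thm.~13.11]{Kechris}.

No countable mixture of the $P_\theta$ dominates the model. So we can recursively choose $\theta_\xi$, $\xi<\omega_1$, and nonzero measures $\mu_\xi\le P_{\theta_\xi}$ that are singular to every earlier $P_{\theta_\zeta}$. The $\theta_\xi$ are distinct and the $\mu_\xi$ are mutually singular. For some $c>0$, uncountably many pairs $(\theta_\xi,\mu_\xi)$ belong to
\[
W=\{(\theta,\mu):0\le\mu\le P_\theta,\ \mu(X)\ge c\}.
\]
This set is closed for the weak topology on measures, and hence Polish. Discarding countably many of these pairs leaves a nonempty set $Z\subseteq W$ without isolated points.

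For finite binary strings $s$, we construct open sets $V_s\subseteq W$ meeting $Z$, and open sets $G_s\subseteq X$. We start with $V_\emptyset=W$. At each level $n\ge1$ we require the following.
\begin{itemize}
\item Each $V_s$ has diameter at most $2^{-n}$, and its closure lies in its predecessor.
\item The projections of the $V_s$ to $\Theta$ are pairwise disjoint, and so are the $G_s$.
\item $\mu(X\setminus G_s)<2^{-n}$ for all $(\theta,\mu)\in V_s$.
\end{itemize}
To build level $n$, pick two points of $Z$ in each set of level $n-1$. The $2^n$ measures involved are mutually singular. By regularity, there are disjoint open sets $G_s$ satisfying the last inequality at these points. That inequality is an open condition on $\mu$, so small enough neighborhoods $V_s$ of the points will do.

For $y\in2^\N$, let $(\theta_y,\mu_y)$ be the unique point of $\bigcap_nV_{y|n}$. The map $y\mapsto\theta_y$ is continuous and injective. Put $q(x)=y$ if $x\in G_{y|n}$ for all large $n$. There is at most one such $y$ for each $x$, so $q$ is Borel on a Borel domain, by the Lusin--Souslin theorem \cite[Thm.~15.1]{Kechris}. Extend it by a constant. By the Borel--Cantelli lemma, $q=y$ holds $\mu_y$-a.e. Therefore $P_{\theta_y}\{q=y\}\ge\mu_y(X)\ge c$.
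\end{proof}

\begin{theorem}\label{necessity}
For a Borel model, the following statements are equivalent:
\begin{enumerate}
\item The model is dominated.
\item In every Borel problem with this model that satisfies (LS), every extended admissible procedure has countable Bayes rank.
\item In every such problem, every extended admissible procedure is nonstandard Bayes in some ultrapower over $\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{borel} and~\ref{main}, it remains to show that (2) fails when (1) does. Take $c$, $\theta_y$ and $q$ from Lemma~\ref{cantor}.

There are disjoint coanalytic subsets of $2^\N$ that no Borel set separates \cite[\S35.A]{Kechris}. Their complements $A_0$ and $A_1$ are analytic and cover $2^\N$. There is no Borel set $B$ with $B\subseteq A_0$ and $2^\N\setminus B\subseteq A_1$. Write $A_i$ as the projection of a closed set $C_i\subseteq2^\N\times\N^\N$.

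Let $\A=(\{0,1\}\times\N^\N)\cup\{a_0\}$, with $a_0$ isolated. The action $a_0$ has constant loss $1$. The action $(i,z)$ has loss $1$ at those $\theta_y$ with $(y,z)\notin C_i$, and loss $0$ at all other parameters. This loss is Borel and lower semicontinuous in the action. Let $\delta_0$ always choose $a_0$.

Suppose that some $\delta$ has risk less than $1$ everywhere. Let $B$ be the Borel set of those $y$ such that, with positive probability under $P_{\theta_y}$, the procedure $\delta$ chooses an action $(0,z)$ with $(y,z)\in C_0$. Then $B\subseteq A_0$ and $2^\N\setminus B\subseteq A_1$, which is impossible. So $\delta_0$ is extended admissible.

By the Jankov--von Neumann theorem \cite[Thm.~18.1]{Kechris}, there is a universally measurable choice of an action with zero loss at $\theta_y$, as a function of $y$. Let $\lambda$ be any probability measure on $\Theta$. Changing this choice on a null set gives a Borel map $s:2^\N\to\A\setminus\{a_0\}$ with $\ell(\theta_y,s(y))=0$ for $\lambda$-a.e.\ $\theta_y$. The procedure $s\circ q$ has risk at most $1-c$, $\lambda$-almost everywhere. By Theorem~\ref{borel}, the Bayes rank of $\delta_0$ is $\infty$.
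\end{proof}

\section{Some examples}\label{examples}

In each example, $a_0$ is an action with constant loss $1$, and $\delta_0$ always chooses it. The first example shows that nested limits arise in smooth finite-dimensional problems, and that the choice of ultrafilter matters.

\begin{example}\label{gauss}
Let $\theta=(\mu,\tau)\in\R^2$, and observe $x\sim N(\mu,1)$. Let $\A=\R\cup\{a_0\}$, and for real $a$ put
\[
\ell(\theta,a)=\Phi(\mu)\,\Phi(\tau-a),
\]
where $\Phi$ is the standard normal distribution function. By bounded convergence, $\liminf_nr((m,n),\delta)\ge\Phi(m)$ for every $\delta$. So $\delta_0$ is Bayes along the double array $\pi_{m,n}=[(m,n)]$.

Now let $\pi_n$ be priors with $\int\Phi(\mu)\,\dee\pi_n\to1$. Under these priors, $x$ tends to $+\infty$ in probability. So there are $c_n\to\infty$ and $b_n\in\R$ such that the event $\{x\ge c_n,\ \tau\le b_n-n\}$ has probability tending to $1$. The procedure
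\[
d(x)=\max\bigl(\{0\}\cup\{b_n:c_n\le x\}\bigr)
\]
has loss at most $\Phi(-n)$ on this event. Hence $e(\pi_n,d)\to-1$.

If $\delta_0$ were Bayes along a sequence $(\pi_n)$, comparison with the constant action $0$ would force $\int\Phi(\mu)\,\dee\pi_n\to1$. We have just excluded this, so the Bayes rank is exactly $2$.

Next let $\cU$ be a P-point: a free ultrafilter such that every bounded real sequence converges to its $\cU$-limit along some set in $\cU$. Such ultrafilters exist under the continuum hypothesis. The same argument, run along a set in $\cU$, shows that $\delta_0$ is not nonstandard Bayes in the ultrapower by $\cU$, even among nonrandomized procedures. So, when P-points exist, $\cU_0$ cannot be replaced by an arbitrary free ultrafilter, and $\aleph_1$-saturation does not suffice in Theorem~\ref{drthm}.
\end{example}

The next example shows that lower semicontinuity cannot be replaced by upper semicontinuity.

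\begin{example}
There are no data. Let $\Theta=\N^\N$ and $\A=\N^\N\cup\{a_0\}$. Put $\ell(\theta,a)=2\cdot\one\{a\le\theta\}$ for $a\in\N^\N$, with the coordinatewise order. This loss is jointly upper semicontinuous.

By tightness, every nonzero finite measure on $\N^\N$ gives more than half of its mass to some set $\{a:a\le\theta\}$. So $\delta_0$ is admissible. Again by tightness, every probability measure on $\Theta$ is carried by a set $\bigcup_n\{\theta:\theta\le\sigma_n\}$. The action $a(n)=\sigma_n(n)+1$ has zero loss on this set. By Theorem~\ref{borel}, the Bayes rank of $\delta_0$ is $\infty$.
\end{example}

The last example explains why Theorem~\ref{main} is stated for all randomized procedures, rather than for finite mixtures.

\begin{example}\label{solecki}
There are no data. Following \cite{Solecki}, let $\Theta$ be the countable set of clopen subsets of $2^\N$ of fair-coin measure $1/4$. Let $\A=2^\N\cup\{a_0\}$, with $\ell(\theta,a)=2\cdot\one\{a\in\theta\}$ for $a\in2^\N$.

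Every finite subset of $2^\N$ lies in some $\theta$. So $\delta_0$ is admissible among finite mixtures of actions, and hence nonstandard Bayes among them. However, a fair-coin random action has constant risk $1/2$. By Lemma~\ref{fatou}, $\delta_0$ is not Bayes along any countable scheme of priors, even among nonrandomized procedures.
\end{example}

\section{Miscellaneous remarks}\label{remarks}

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Under (D) and (LS), Theorems~\ref{main} and~\ref{exact} describe the passage from Bayes to nonstandard Bayes, which is part of the question in \cite[\S9(vi)]{DR}. The two notions are joined by a strictly increasing hierarchy of length $\omega_1$.

\item By transfer, being Bayes up to an infinitesimal among \emph{all internal} procedures is the same as being extended Bayes, and so implies rank at most $1$. Theorem~\ref{countable} therefore exhibits the gap asked about in \cite[\S9(vii)]{DR}, with an admissible procedure, countable spaces and bounded loss.

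\item The schemes in Corollary~\ref{stein} also need unbounded rank. Their measures have mass at least $1$, so normalizing them preserves Bayes optimality along the scheme, by Lemma~\ref{filter}. Their rank is therefore at least the Bayes rank.

\item Theorem~\ref{main} holds with $\cU_0$ and fails with every P-point. We have not determined exactly which ultrafilters on $\N$ can take the place of $\cU_0$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BS} P.~Borodulin-Nadzieja and O.~Selim. Sequential closure in the space of measures. arXiv:1203.4270, 2012.

\bibitem{BM} J.~P. Burgess and R.~D. Mauldin. Conditional distributions and orthogonal measures. \emph{Ann. Probab.} 9 (1981), 902--906.

\bibitem{DSR} G.~Debs and J.~Saint Raymond. Filter descriptive classes of Borel functions. \emph{Fund. Math.} 204 (2009), 189--213.

\bibitem{DR} H.~Duanmu and D.~M. Roy. On extended admissible procedures and their nonstandard Bayes risk. \emph{Ann. Statist.} 49 (2021), 2053--2078. Section numbers refer to the preprint arXiv:1612.09305.

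\bibitem{DRS1} H.~Duanmu, D.~M. Roy and D.~Schrittesser. Admissibility is Bayes optimality with infinitesimals. arXiv:2112.14257.

\bibitem{DRS2} H.~Duanmu, D.~M. Roy and D.~Schrittesser. Statistical minimax theorems via nonstandard analysis. arXiv:2212.13250.

\bibitem{Engelking} R.~Engelking. \emph{General Topology}. Heldermann, 1989.

\bibitem{HS} D.~Heath and W.~Sudderth. On finitely additive priors, coherence, and extended admissibility. \emph{Ann. Statist.} 6 (1978), 333--345.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{Kam} A.~Kambhampati. A lexicographic characterization of admissibility. arXiv:2612.33597, 2026.

\bibitem{Katetov} M.~Kat\v etov. On descriptive classes of functions. In \emph{Theory of Sets and Topology}, Deutscher Verlag der Wissenschaften, 1972, 265--278.

\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

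\bibitem{LeCam} L.~Le Cam. An extension of Wald's theory of statistical decision functions. \emph{Ann. Math. Statist.} 26 (1955), 69--81.

\bibitem{Preiss} D.~Preiss. A note on Rainwater's theorem. arXiv:2609.36306, 2026.

\bibitem{SSSK} M.~J. Schervish, T.~Seidenfeld, R.~B. Stern and J.~B. Kadane. What finite-additivity can add to decision theory. \emph{Stat. Methods Appl.} 29 (2020), 237--263.

\bibitem{Solecki} S.~Solecki. Filters and sequences. \emph{Fund. Math.} 163 (2000), 215--228.

\bibitem{Stein} C.~Stein. A necessary and sufficient condition for admissibility. \emph{Ann. Math. Statist.} 26 (1955), 518--522.

\bibitem{Wald} A.~Wald. \emph{Statistical Decision Functions}. Wiley, 1950.

\end{thebibliography}

\end{document}
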